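\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\title[Free hypercyclic algebras from periodic points]
{Free hypercyclic algebras for convolution operators from periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\`es and Papathanasiou on dense,
freely generated hypercyclic algebras for convolution operators on the space of
entire functions. It rests on the maximum principle, the density of
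exponentials and Baire's theorem, and it needs no estimates.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in linear dynamics is the amount of algebraic structure to be
found in the set
\[
HC(T)=\{f\in X:\ \text{the orbit } \{T^nf\}_{n\ge0} \text{ is dense in } X\}
\]
of \emph{hypercyclic vectors} of an operator $T$ on a space $X$. If $X$ is a
topological algebra, a non-zero subalgebra contained in $HC(T)\cup\{0\}$ is
called a \emph{hypercyclic algebra} for $T$.

On the algebra $H(\C)$ of entire functions, with the topology of locally
uniform convergence, translations have no hypercyclic algebra \cite{ACPS},
whereas the differentiation operator $D$ has one, by the work of Shkarin
\cite{Sh} and of Bayart and Matheron \cite[Thm.~8.26]{BM}. Their algebras have
a single generator, and Aron \cite[p.~217]{BM} asked whether $D$ also has a
hypercyclic algebra with no finite set of generators.

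The same can be asked of any convolution operator on $H(\C)$. By Godefroy and
Shapiro \cite{GS}, these are the operators $\Phi(D)=\sum_n a_nD^n$ whose symbol
$\Phi(z)=\sum_n a_nz^n$ is entire of exponential type. B\`es, Conejero and
Papathanasiou \cite[Thm.~3]{BCP} obtained singly generated hypercyclic algebras
from a convexity condition on the level set $\{|\Phi|=1\}$. B\`es and
Papathanasiou then settled Aron's question with the following result; for $D$
itself see also Falc\'o and Grosse-Erdmann \cite{FG}.

\begin{theorem}[{B\`es and Papathanasiou \cite[Thm.~1.1]{BP}}]\label{T:1}
Let $\Phi$ be an entire function of exponential type with $|\Phi(0)|<1$.
Suppose that $|\Phi|=1$ on a non-trivial, strictly convex compact arc $\Gamma$,
and that
\begin{equation}\label{eq:hyp}
|\Phi|<1\quad\text{on}\quad \conv(\Gamma\cup\{0\})\setminus\Gamma .
\end{equation}
Then:
\begin{enumerate}
\item[(a)] For every $N\in\N$, the $N$-tuples that freely generate a
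hypercyclic algebra for $\Phi(D)$ form a residual subset of $H(\C)^N$.
\item[(b)] The sequences that freely generate a dense hypercyclic algebra for
$\Phi(D)$ form a residual subset of $H(\C)^\N$.
\end{enumerate}
In particular, $HC(\Phi(D))$ is densely strongly algebrable and dense
algebrable.
\end{theorem}

We write $\conv$ for the convex hull. Strict convexity of $\Gamma$ means that
its chords meet it only at their endpoints, that is, no line contains three of
its points. The algebraic terms are explained in Section~\ref{S:free}. Taking
$\Phi(z)=z$ and any arc of the unit circle gives the answer to Aron's question.

Our purpose is to give a simpler proof of Theorem~\ref{T:1}. The proof in
\cite{BP} perturbs the generators by exponential sums that depend on the
iterate $n$ and tend to zero. This calls for eigenvalues of modulus greater
than one, which are found by deforming $\Gamma$ into a nearby level curve while
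controlling its curvature. A system of weights then singles out a dominant
monomial, and freeness comes from a separate category argument.

Bayart \cite[Thm.~6.3]{Ba} later obtained dense, infinitely generated
hypercyclic algebras whenever $|\Phi(0)|<1$ and $\Phi$ is not a multiple of an
exponential. This is a larger class of symbols than the one treated here. He
replaces the deformed arc by a segment on which $\log|\Phi|$ is positive and
strictly convex. His perturbations also depend on $n$, their decay is balanced
against the growth of the eigenvalues, and several generators require a further
and more technical argument \cite[Sections~2 and~6]{Ba}. The method is
developed for $|\Phi(0)|\ge1$ in \cite{BEP,BCoP}.

The main observation of this note is that \emph{the perturbation need not be
small}, because a translate of a dense set is dense. We can therefore stay on
$\Gamma$, aim at a periodic point $g$ of $\Phi(D)$, and use a perturbation $h$
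that does not depend on $n$. We add a multiple $v_ih$ of it to each generator.
If $P$ is a polynomial of degree $m$ with leading homogeneous part $P_m$, the
resulting tuple $f$ satisfies
\[
P(f)=P_m(v)\,g+(\text{a function whose orbit tends to zero}).
\]
So no monomial has to be singled out, there are no rates to compare, and $N$
generators are no harder than one.

\begin{remark}
Several ingredients are borrowed. The use of Baire's theorem for hypercyclic
algebras is due to Bayart and Matheron \cite{BM}, and Lemma~\ref{L:baire} is a
variant of \cite[Lemma~3.1]{BP}. Dividing frequencies by $m$ and taking $m$-th
roots of coefficients comes from \cite{BCP}, and the periodic points are those
of \cite{GS}. Adding a vector with null orbit to a periodic or recurrent one is
a familiar device in the linear theory, see \cite[Section~2]{BGLP}. Unimodular
eigenvalues, with perturbations tending to zero, produce hypercyclic algebras
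on $\ell^1$ in \cite[Section~4]{Ba}. A direction $v$ with $P_m(v)\ne0$ is used
for multiplicative operators in \cite[Section~4]{BP}, and hypercyclicity is
used to exclude a polynomial relation in the proof of \cite[Thm.~2.1]{BCoP}.
\end{remark}

Section~\ref{S:free} fixes the terminology and reduces Theorem~\ref{T:1} to a
statement about finite tuples. That statement is proved in
Section~\ref{S:proof}, where we also note that the argument works under the
weaker hypothesis of \cite[Thm.~3]{BCP}.

\section{Free generators and algebrability}\label{S:free}

Let $f=(f_j)$ be a finite or infinite sequence in $H(\C)$. The algebra $A(f)$
that it generates consists of the functions $P(f)$, where $P$ is a complex
polynomial in finitely many variables with $P(0)=0$. The sequence
\emph{freely generates} $A(f)$ if $P(f)\ne0$ for every such $P\ne0$. A set
$M\subset H(\C)$ is \emph{dense algebrable} if $M\cup\{0\}$ contains a dense
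subalgebra with no finite set of generators. It is \emph{densely strongly
algebrable} \cite{BG} if $M\cup\{0\}$ contains a dense subalgebra with an
infinite set of free generators.

For a continuous linear operator $T$ on $H(\C)$ and $N\in\N$, let
$\mathcal H_N(T)$ be the set of $f\in H(\C)^N$ such that
\[
P(f)\in HC(T)\quad\text{whenever }\ 0\ne P\in\C[t_1,\dots,t_N]
\ \text{ and }\ P(0)=0 .
\]

\begin{proposition}\label{P:free}
If $\mathcal H_N(T)$ is residual in $H(\C)^N$ for every $N\in\N$, then $T$
satisfies all the conclusions of Theorem~\ref{T:1}.
\end{proposition}

\begin{proof}
A hypercyclic vector is non-zero, so each $f\in\mathcal H_N(T)$ freely
generates a hypercyclic algebra. This gives (a).

We pass to sequences as in \cite{BP}. Let $(V_k)$ be a countable base of
non-empty open sets for $H(\C)$. The subsets
\[
\{f:\ (f_1,\dots,f_N)\in\mathcal H_N(T)\}\quad\text{and}\quad
\{f:\ f_j\in V_k\text{ for some }j\}\qquad(N,k\in\N)
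\]
of $H(\C)^\N$ are residual. Indeed, the former are preimages of residual sets
under continuous open maps. The latter are open, and they are dense since a
basic open set restricts only finitely many coordinates. A sequence $f$ lying
in all these sets freely generates a dense hypercyclic algebra, which gives
(b). Finally, any finite subset of this algebra lies in some
$A(f_1,\dots,f_N)$, which by freeness does not contain $f_{N+1}$. So $A(f)$ is
not finitely generated.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:proof}

We begin with the category argument. For a multi-index
$\alpha=(\alpha_1,\dots,\alpha_N)$ of non-negative integers, we write
$|\alpha|=\sum_i\alpha_i$ and $f^\alpha=\prod_i f_i^{\alpha_i}$, and similarly
$v^\alpha$ for $v\in\Z^N$.

\begin{lemma}\label{L:baire}
Let $T$ be a continuous linear operator on $H(\C)$, let $N\in\N$, and let
$Y\subset H(\C)$ be dense. Suppose that for all $m\in\N$, $v\in\Z^N$ and
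$g\in Y$ there is a dense set of $f\in H(\C)^N$ with
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}T^{n!}(f^\alpha)=
\begin{cases}
v^\alpha g&\text{if } |\alpha|=m,\\
0&\text{if } 1\le|\alpha|<m.
\end{cases}
\end{equation}
Then $\mathcal H_N(T)$ is residual in $H(\C)^N$.
\end{lemma}

\begin{proof}
Let $d$ be a metric for $H(\C)$. By separability we may take $Y$ countable.
Given $m,v,g$, denote by $y_\alpha$ the right-hand side of \eqref{eq:lim}. The
$G_\delta$ set
\[
G(m,v,g)=\bigcap_{k\in\N}\ \bigcup_{q\in\N}
\Big\{f\in H(\C)^N:\ d\big(T^q(f^\alpha),y_\alpha\big)<\tfrac1k
\ \text{ for } 1\le|\alpha|\le m\Big\}
\]
is dense, as it contains every $f$ satisfying \eqref{eq:lim}. So the
intersection $G$ of these countably many sets is residual.

Let $f\in G$, and let $P\ne0$ be a polynomial in $N$ variables with $P(0)=0$.
Let $m\ge1$ be its degree and $P_m$ its homogeneous part of degree $m$. A
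non-zero polynomial cannot vanish on all of $\Z^N$, so $P_m(v)\ne0$ for some
$v\in\Z^N$. For each $g\in Y$ we have $f\in G(m,v,g)$, so there are integers
$q_k$ with $T^{q_k}(f^\alpha)\to y_\alpha$ for all $1\le|\alpha|\le m$. By
linearity,
\[
T^{q_k}(P(f))\longrightarrow P_m(v)\,g .
\]
Thus the closure of the orbit of $P(f)$ contains the dense set $P_m(v)Y$, and
$G\subset\mathcal H_N(T)$.
\end{proof}

The next lemma contains all the geometry that we need. From now on $\Phi$ and
$\Gamma$ are as in Theorem~\ref{T:1}, and $K=\conv(\Gamma\cup\{0\})$. Note that
$\Phi$ is not constant, that $|\Phi|\le1$ on $K$, and that $0\notin\Gamma$.

\begin{lemma}\label{L:mean}
Every point of $\Gamma$ is an extreme point of $K$. Consequently, for
$z_1,\dots,z_m\in K$ we have
\[
\Big|\Phi\Big(\frac{z_1+\dots+z_m}{m}\Big)\Big|<1
\qquad\text{unless}\qquad z_1=\dots=z_m\in\Gamma .
\]
\end{lemma}

\begin{proof}
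Suppose that $\gamma\in\Gamma$ lies strictly between two points $a,b$ of $K$,
and let $L$ be the line through them. The arc $\Gamma$ has no isolated points
and meets $L$ in at most two points, so some sequence $(w_n)$ in
$\Gamma\setminus L$ converges to $\gamma$. Passing to a subsequence, we may
assume that it stays on one side of $L$. For large $n$ the point $w_n$ is then
interior to the triangle with vertices $a,b,w_1$, hence interior to $K$. Since
$|\Phi(w_n)|=1$ and $|\Phi|\le1$ on $K$, this contradicts the maximum
principle.

Now the mean of $z_1,\dots,z_m$ lies in $K$. If it lies in $\Gamma$, it is
extreme, and so all the $z_s$ are equal to it. Otherwise \eqref{eq:hyp}
applies.
\end{proof}

Put $e_\lambda(z)=e^{\lambda z}$, so that $e_\lambda e_\mu=e_{\lambda+\mu}$ and
$\Phi(D)e_\lambda=\Phi(\lambda)e_\lambda$. We recall a standard fact, with the
argument of \cite{GS}.

\begin{lemma}\label{L:dense}
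If $\Lambda\subset\C$ is bounded and infinite, then
$\spn\{e_\lambda:\lambda\in\Lambda\}$ is dense in $H(\C)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a continuous linear functional that vanishes on this span. The
entire function
$\lambda\mapsto\varphi(e_\lambda)=\sum_n\varphi(z^n)\lambda^n/n!$ vanishes on
$\Lambda$, hence everywhere. So $\varphi$ annihilates all polynomials, and
$\varphi=0$. The Hahn--Banach theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $T=\Phi(D)$. The set $\Phi(\Gamma)$ is a connected subset of the unit
circle, and by the identity theorem it is not a single point. So it contains
infinitely many roots of unity, and by Lemma~\ref{L:dense} the space
\[
Y=\spn\{e_\gamma:\ \gamma\in\Gamma,\ \Phi(\gamma)\text{ is a root of unity}\}
\]
is dense. Each $g\in Y$ satisfies $T^{n!}g=g$ for all large $n$. By
Proposition~\ref{P:free}, it is enough to verify the hypothesis of
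Lemma~\ref{L:baire} for this $Y$ and every $N\in\N$.

Fix $m\in\N$, $v\in\Z^N$ and $g\in Y$. As every complex number has an $m$-th
root, we may write $g=\sum_{j=1}^pc_j^m\,e_{\gamma_j}$ with distinct
$\gamma_1,\dots,\gamma_p\in\Gamma$. Set
\[
h=\sum_{j=1}^pc_j\,e_{\gamma_j/m}
\qquad\text{and}\qquad
E=\spn\{e_{\lambda/m}:\ \lambda\in K\setminus\Gamma\}.
\]
The bounded set $K\setminus\Gamma$ contains the open chords of $\Gamma$, so $E$
is dense by Lemma~\ref{L:dense}. The tuples
\[
f=(u_1+v_1h,\dots,u_N+v_Nh)\qquad(u_1,\dots,u_N\in E)
\]
form a translate of $E^N$, and hence a dense subset of $H(\C)^N$. We show that
each of them satisfies \eqref{eq:lim}.

Let $1\le|\alpha|\le m$. Then $f^\alpha$ is a product of $|\alpha|$ factors of
the form $u_i+v_ih$. Multiplying out, we obtain finitely many terms, each a
scalar multiple of an exponential $e_\mu$ with
\[
\mu=\frac{z_1+\dots+z_m}{m},\qquad z_1,\dots,z_m\in K .
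\]
Here $e_{z_s/m}$ is the exponential chosen from the $s$-th factor when
$s\le|\alpha|$, and $z_s=0$ when $s>|\alpha|$. The point $z_s$ lies in $\Gamma$
only if $s\le|\alpha|$ and the exponential was chosen from $h$. So
Lemma~\ref{L:mean} gives $|\Phi(\mu)|<1$, and therefore
$T^{n!}e_\mu=\Phi(\mu)^{n!}e_\mu\to0$, except when $|\alpha|=m$ and the same
summand of $h$ is chosen from all $m$ factors. When $|\alpha|=m$, these
exceptional terms add up to
\[
\sum_{j=1}^p v^\alpha\big(c_j\,e_{\gamma_j/m}\big)^m=v^\alpha g,
\]
which is fixed by $T^{n!}$ for large $n$. This proves \eqref{eq:lim}, and with
it the theorem.
\end{proof}

\begin{remark}
The conclusions of Theorem~\ref{T:1} remain true if we drop the assumption
$|\Phi(0)|<1$ and only require $|\Phi|<1$ on $K\setminus(\Gamma\cup\{0\})$.
This is the hypothesis of \cite[Thm.~3]{BCP}, and it is shown in that paper to
hold for $\Phi(z)=\cos z$. In particular, the additional condition near the
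origin imposed at the end of \cite[Section~3]{BP} is not needed.

Indeed, $\Phi$ is still non-constant, and $|\Phi|\le1$ on $K$ by continuity, so
the points of $\Gamma$ are still extreme in $K$. Choose a non-trivial compact
subarc $\Gamma'$ inside an open half-plane whose boundary passes through $0$.
Then $0$ is an extreme point of $K'=\conv(\Gamma'\cup\{0\})$. Extremality in
$K$ gives $K'\cap\Gamma\subset\Gamma'\cup\{0\}$, so $|\Phi|<1$ on
$\Omega=K'\setminus(\Gamma'\cup\{0\})$. Hence $|\Phi|<1$ at the mean of any
$z_1,\dots,z_m\in K'$, unless $z_1=\dots=z_m\in\Gamma'\cup\{0\}$. Now repeat
the proof with $\Gamma'$ in place of $\Gamma$ and $\Omega$ in place of
$K\setminus\Gamma$. Every term has $z_1\ne0$, so the exceptional terms are the
same as before.
\end{remark}

\end{document}
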